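\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[tw]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathsf{M}}
\newcommand{\h}{\mathsf{H}}
\newcommand{\hr}{\mathsf{H}_{\mathbb{R}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fa}{\mathcal{F}_{\mathrm{alg}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rp}{\mathbb{R}_+^*}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Mixed $q$-Araki-Woods algebras at the boundary]{Mixed $q$-Araki-Woods algebras at the boundary: Factoriality, type and non-injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

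\begin{abstract}
We give a necessary and sufficient condition for a mixed $q$-Araki-Woods von Neumann algebra to be a factor, and we compute the flow of weights of all such factors. The orthogonal representation is arbitrary, and so is the symmetric matrix $(q_{ij})$ with entries in $[-1,1]$. This removes the hypothesis $\sup_{i,j}|q_{ij}|<1$ from Kumar's factoriality and type classification theorem. We also characterize injectivity for a class of matrices which includes all those with bounded generators. The main tool is the existence of bounded dual variables in the presence of commutation and anticommutation relations.
\end{abstract}

\subjclass[2020]{Primary: 46L36; Secondary: 46L10, 46L53, 46L54}
\keywords{mixed $q$-Araki-Woods algebra, factoriality, flow of weights, non-injectivity, dual variables}
\maketitle

\section{Introduction}

This article concerns the center, the type and the injectivity of mixed $q$-Araki-Woods algebras when the deformation parameters may reach $\pm1$. The data are a non-zero separable real Hilbert space $\hr=\oplus_{i\in N}\hr^{(i)}$, a strongly continuous orthogonal representation $U_t=A^{\ii t}$ preserving each summand, and a real symmetric matrix $(q_{ij})$. The algebra $\M=\Gamma_T(\hr,U_t)$ is generated by the fields $s(\xi)=a(\xi)+a^*(\xi)$ on a Fock space, where
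\[
a(\xi)a^*(\eta)-q_{ij}a^*(\eta)a(\xi)=\la\xi,\eta\ra_U\qquad(\xi\in\hr^{(i)},\ \eta\in\hr^{(j)}).
\]
Bikram, Kumar R. and Mukherjee \cite{BKM} introduced these algebras for $\sup|q_{ij}|<1$, combining the constructions of \cite{BS,Shl,Hiai}. The Fock space exists for all $q_{ij}\in[-1,1]$. The larger range includes quasi-free representations of the canonical commutation and anticommutation relations, together with their tensor products, free products and graph products.

For $\sup|q_{ij}|<1$ and $\dim\hr\ge2$, Kumar \cite{Kum} proved that $\M$ is a non-injective factor whose type is given by the closed group generated by the spectrum of $A$. The case of a constant matrix had been settled in \cite{KSW}. The extension to general twists in finite dimension \cite{YZ} and the fullness theorem of \cite{KW} also assume a twist of norm less than one. Apart from the classical theory (see \cite{Ara}), two boundary cases have recently been understood. Hang Yang \cite{YH} characterized factoriality when $U_t$ is trivial. Charlesworth, Jekel and Nelson \cite{CJN} obtained the type decomposition of graph products, which applies when $q_{ij}\in\{0,1\}$ for $i\ne j$. Here we treat all matrices and all representations.

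Splitting a summand into invariant subspaces with mutual coefficient $q_{ii}$ does not change $\M$. We therefore assume that each summand is one-dimensional, or two-dimensional and irreducible, or weakly mixing. Let $\Sigma_i\subseteq\Rp$ be the non-zero spectrum of $A$ on the $i$-th summand. In the two-dimensional case write $\Sigma_i=\{\lambda_i,\lambda_i^{-1}\}$ with $\lambda_i<1$.

Following \cite{YH}, we make $N$ a graph in which $i\neq j$ are \emph{adjacent} if $|q_{ij}|<1$. A vertex is \emph{bosonic} if $q_{ii}=1$, \emph{fermionic} if $q_{ii}=-1$, and \emph{Majorana} if it is fermionic and one-dimensional. A connected component is \emph{elementary} if it is
\begin{itemize}
\item[(E1)] a single one-dimensional vertex with $q_{ii}>-1$,
\item[(E2)] a pair of Majorana vertices,
\item[(E3)] a single Majorana vertex,
\item[(E4)] a single two-dimensional vertex with $q_{ii}=\pm1$, or
\item[(E5)] a single weakly mixing vertex with $q_{ii}=\pm1$.
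\end{itemize}
Let $N_3$ and $N_4$ be the sets of vertices in (E3) and (E4). For a finite set $F\subseteq N_3$ and $j\in N$ put
\[
\chi_F(j)=\prod_{i\in F\setminus\{j\}}q_{ij}\in\{\pm1\},\qquad \partial F=\{j\in N:\chi_F(j)=-1\}.
\]
The following statement collects Theorems \ref{thm:flow}, \ref{thm:factor}, \ref{thm:noninj} and Corollary \ref{cor:type}.

\begin{tw}\label{thm:main}
Let $q_{ij}=q_{ji}\in[-1,1]$ be arbitrary.
\begin{enumerate}
\item $\M$ is a factor if and only if there is no component of kind \textup{(E1)} or \textup{(E2)}, and no non-empty finite set $F\subseteq N_3$ satisfies
\[
\partial F\subseteq N_4\quad\text{and}\quad\sum_{j\in\partial F}\lambda_j<\infty .
\]
\item If there is no component of kind \textup{(E1)--(E4)}, then $\M$ is a factor of type
\[
\begin{cases}\mathrm{III}_1&\text{if }G=\Rp,\\ \mathrm{III}_\lambda&\text{if }G=\lambda^{\mathbb Z},\ 0<\lambda<1,\\ \mathrm{II}_1&\text{if }G=\{1\},\end{cases}
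\]
where $G$ is the closed group generated by $\bigcup_i\Sigma_i$. Whenever $\M$ is a factor, its flow of weights is given explicitly by Theorem \ref{thm:flow}.
\item $\M$ is injective if all components are elementary. It is non-injective if some non-elementary component contains a non-bosonic vertex. In particular, if the generators are bounded, that is, if $q_{ii}\ne1$ for all $i$, then $\M$ is injective if and only if all components are elementary.
\end{enumerate}
\end{tw}

For trivial $U_t$, part (1) is the criterion of \cite{YH}. In general factoriality depends on the size of the eigenvalues of $A$, and a factor with $G=\lambda^{\mathbb Z}$ can be of type $\mathrm{III}_{\lambda^2}$ (Remark \ref{rem:ex}). Parts (1) and (2) cover the whole range. Part (3) leaves one case undecided: non-elementary components exist, and all their vertices are bosonic.

As in \cite{YH,CJN}, we show that a central element avoids one vertex of a component and then propagate this along edges. The difficulty is the first vertex. The algebra of a two-dimensional vertex with $q_{ii}=\pm1$ is a type I factor, so mixing arguments in the style of \cite{Ric} do not apply to it. Moreover, the generators satisfy algebraic relations, so they have no conjugate variables and Nelson's theorem \cite{Nel} is unavailable. For fermionic vertices we show that the rapid decay behind the dual variables of Miyagawa and Speicher \cite{MS} survives the relations. For bosonic vertices we construct elements that asymptotically behave like new generators. Non-injectivity follows by applying Nou's method \cite{Nou} to vectors orthogonal to all words that end in a segment of large modular eigenvalue.

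Section \ref{sec:pre} recalls the construction. Section \ref{sec:dual} contains the analysis of small sets of vertices, and Section \ref{sec:main} the proof of Theorem \ref{thm:main}.

\section{Construction of the algebras for $|q_{ij}|\le1$}\label{sec:pre}

Inner products are linear in the second variable. Let $\h=\oplus_i\h^{(i)}$ be the completion of the complexification of $\hr$ for $\la\xi,\eta\ra_U=\la\xi,2(1+A^{-1})^{-1}\eta\ra$; we drop the subscript $U$. A \emph{letter from $i$} is a vector of $\h^{(i)}$ with compact spectral support in $\Rp$. A \emph{word} is a simple tensor of letters, written by concatenation. For letters $f,g$ from $i,j$ put $q(f,g)=q_{ij}$ and $T(fg)=q_{ij}\,gf$. The form
\begin{equation}\label{eq:ip}
\la f_1\cdots f_n,g_1\cdots g_n\ra=\sum_{\pi\in S_n}\ \prod_{u<v,\ \pi(u)>\pi(v)}q(f_u,f_v)\prod_t\la f_t,g_{\pi(t)}\ra
\end{equation}
is given by a positive operator $P^{(n)}$ on $\h^{\otimes n}$ \cite{BS}. Separation and completion yield the Fock space $\F=\oplus_n\F_n$ with vacuum $\Omega$. Let $\Fa$ be the span of the words in $\F$.

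\begin{tw}[{\cite[Theorem 2]{JPS}}]\label{thm:JPS}
If $\dim\h<\infty$, the null space of \eqref{eq:ip} is the ideal of the tensor algebra generated by the elements $fg-q(f,g)gf$ with $|q(f,g)|=1$.
\end{tw}

Let $a^*(v)w=vw$ and $a_r^*(v)w=wv$, with adjoints $a(v)$ and $a_r(v)$. For $t\in[-1,1]^N$, let $\Theta(t)$ multiply a word with letters from $i_1,\dots,i_n$ by $t_{i_1}\cdots t_{i_n}$, and put $\Theta_i=\Theta((q_{ij})_j)$. For letters $f,g$ from $i,j$ we have
\begin{equation}\label{eq:rel}
a(f)a^*(g)=\la f,g\ra+q_{ij}a^*(g)a(f),\qquad [a(f),a_r^*(g)]=\la f,g\ra\Theta_i .
\end{equation}
By induction on the degree, $a^*(f)$ is bounded if $q_{ii}<1$.

The fields are essentially self-adjoint, and $\M$ is generated by the unitaries $e^{\ii s(\xi)}$. The twist $T$ is braided, crossing symmetric and commutes with $U_t\otimes U_t$. By \cite[Corollary 3.23, Proposition 3.25]{CL}, $\Omega$ is therefore cyclic and separating, and the modular data of the vacuum state $\varphi$ are second quantizations. Thus $\Delta^{\ii t}$ acts on each letter by $U_{-t}$, while $J$ and $S=J\Delta^{1/2}$ act on each letter and reverse the order.

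Let $m$ be concatenation and write $m^*w=\sum w_{(1)}\otimes w_{(2)}$. This is the sum over all splittings of $w$ into two complementary subwords, with a factor $q(f,g)$ for each pair of letters whose order is reversed. Put
\[
c(v\otimes w)=\prod_{f\in v,\,g\in w}q(f,g)\;w\otimes v,\qquad
\kappa(f_1\cdots f_n)=(-1)^n\prod_{u<v}q(f_u,f_v)\;f_n\cdots f_1,
\]
and $\beta(v,w)=\la Sv,w\ra$. The tensor algebra and its quotient $\Fa$ are braided Hopf algebras with coproduct $m^*$ and antipode $\kappa$ (cf.\ \cite[Chapter 1]{Lus}). Besides coassociativity, we use the shuffle identities
\begin{gather}
m^*m=(m\otimes m)(1\otimes c\otimes1)(m^*\otimes m^*),\label{eq:bi}\\
\sum w_{(1)}\kappa(w_{(2)})=\sum\kappa(w_{(1)})w_{(2)}=\la\Omega,w\ra\Omega,\qquad
\sum\beta(v_{(1)},y)\beta(v_{(2)},x)=\beta(v,xy).\label{eq:anti}
\end{gather}
The polynomial $W(v)$ in the fields with $W(v)\Omega=v$ is given by the Wick formula \cite{BKS,Kro}
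\begin{equation}\label{eq:wick}
W(v)u=\sum a^*(v_{(1)})a(Sv_{(2)})u=\sum\beta(v_{(2)},u_{(1)})\,v_{(1)}u_{(2)} .
\end{equation}
These identities are polynomial in the $q_{ij}$ and already hold on the tensor algebra. The right Wick operator is $W_r(v)=JW(Jv)J$. For $x\in\M$ and $x'\in\M'$ we have $xv=W_r(v)x\Omega$ and $x'v=W(v)x'\Omega$. When the fields are unbounded, such equalities are understood after pairing with words.

For $I\subseteq N$, let $\M_I$ and $\F(I)$ be the algebra and the Fock space generated by the letters from $I$. By Takesaki's theorem, $x\in\M_I$ if and only if $x\Omega\in\F(I)$. We say that $x$ \emph{avoids} $j$ if $x\in\M_{N\setminus\{j\}}$. The \emph{sign automorphisms} are the $\operatorname{Ad}\Theta(t)$ with $t\in\{\pm1\}^N$. If $I$ and $I'$ are disjoint and not joined by an edge, concatenation gives
\begin{equation}\label{eq:tensor}
\F(I\cup I')=\F(I)\otimes\F(I').
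\end{equation}
Sign-invariant elements of $\M_I$ then commute with $\M_{I'}$. From either side they act on the first leg only.

Finally, we recall the algebras $\M_i$ of single vertices. If $i$ is one-dimensional and $q_{ii}>-1$, then $\M_i$ is diffuse abelian \cite{BKS}. If $i$ is Majorana, it is generated by a symmetry $s_i$. If $i$ is two-dimensional and $q_{ii}=\pm1$, a unit vector with $\Delta e=\lambda_ie$ satisfies $W(e)^*W(e)\mp W(e)W(e)^*=1\mp\lambda_i$. In this case
\begin{equation}\label{eq:typeI}
\M_i=\mathbf B(\ell^2(X_i)),\qquad X_i=\{0,1,2,\dots\}\ \text{ if }q_{ii}=1,\qquad X_i=\{0,1\}\ \text{ if }q_{ii}=-1 .
\end{equation}
The density of $\varphi$ is diagonal with entries proportional to $\lambda_i^k$. The matrix unit $e_{k+1,k}$ is an odd eigenoperator of $\sigma^\varphi$ with eigenvalue $\lambda_i$.

\section{Dual variables at the boundary}\label{sec:dual}

The symbol $C$ denotes constants independent of degrees. In the first three subsections we assume:
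\begin{itemize}
\item[(H)] $\dim\h<\infty$, and for each $i$ every word of length three with letters from $\{j:|q_{ij}|=1\}$ is zero in $\F$.
\end{itemize}
Then no vertex is bosonic. Choose $\rho\in(0,1)$ bounding all those $|q_{ij}|$ which are less than one. By (H), $\|\Theta_i|_{\F_n}\|\le\rho^{\lfloor n/3\rfloor}$. Since reversal of words is unitary, it follows that
\begin{equation}\label{eq:decay}
\varepsilon_k:=\|c|_{\F_k\otimes\F_k}\|\le\rho^{k\lfloor k/3\rfloor},\qquad
\|\kappa|_{\F_k}\|\le\prod_{t<k}\rho^{\lfloor t/3\rfloor}\le C\rho^{k^2/7}.
\end{equation}

\subsection*{Norms of concatenation}
For $\sup|q_{ij}|<1$, the first assertion below underlies Bo\.zejko's Haagerup type inequality (see \cite{Nou}).

\begin{lem}\label{lem:m}
The maps $m:\F_a\otimes\F_b\to\F_{a+b}$ are uniformly bounded. The maps $m:\F_{n-1}\otimes\h\to\F_n$ have uniformly bounded right inverses $R_n$.
\end{lem}
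\begin{proof}
Let $\mu(a,b)=\mu(b,a)$ be the squared norm. We have $P^{(a+b)}=(P^{(a)}\otimes P^{(b)})Y$, where $Y$ is a sum of $\binom{a+b}{a}$ contractions. Operator monotonicity of the square root gives $\mu(a,b)\le\binom{a+b}a$. By \eqref{eq:bi},
\begin{equation}\label{eq:rec}
\mu(a,b)\le\sum_{k\le\min(a,b)}\varepsilon_k\,\mu(a-k,k)\,\mu(k,b-k).
\end{equation}
Each $\nu_a=\sup_b\mu(a,b)$ is finite, because $\dim\F_a<\infty$ and creation operators are bounded. Put $t_a=\sum_{k\le a}\varepsilon_k\nu_k$. For $a\geq3$, \eqref{eq:rec} gives $\nu_a\le2^at_{a-1}+\rho\nu_a$. Hence $t_a\le(1+C2^a\varepsilon_a)t_{a-1}$, and $(t_a)$ is bounded by \eqref{eq:decay}. Thus $\nu_a\le C2^a$, and \eqref{eq:rec} yields $\mu(a,b)\le\sum_k\varepsilon_k\nu_k^2<\infty$.

Let $R_n\eta$ be the preimage of $\eta$ of least norm. By \eqref{eq:anti}, one preimage is $-\sum(m\otimes1)(\eta_{(1)}\otimes R_k\kappa\eta_{(2)})$, where $k=\deg\eta_{(2)}$ runs from $1$ to $n$. Hence
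\[
\|R_n\|\le C\sum_{k=1}^n\|\kappa|_{\F_k}\|\,\|R_k\|.
\]
Choose $k_0$ with $C\sum_{k>k_0}\|\kappa|_{\F_k}\|\le\frac12$. Then $\max_{k\le n}\|R_k\|\le C'+\frac12\max_{k\le n}\|R_k\|$ with $C'$ independent of $n$.
\end{proof}

\subsection*{Existence of dual variables}
Let $\A=W(\Fa)$, and let $\mathcal R$ be the $\A$-bimodule spanned by the rank one operators $\la u,\cdot\ra v$ with $u,v\in\Fa$. The dual variables of \cite{MS,KSW,Kum} implement the free difference quotients, viewed as derivations into $\mathcal R$. At the boundary these derivations need not exist. We show that all those which do exist are implemented.

\begin{tw}\label{thm:dual}
Under \textup{(H)}, every derivation $\delta:\A\to\mathcal R$ has the form $[D,\cdot]$ with $D\in\mathbf B(\F)$.
\end{tw}
\begin{proof}
The operator $D(x\Omega)=\delta(x)\Omega$ implements $\delta$ on $\Fa$, so we must show that it is bounded. Let $\pi$ be the quotient map from the tensor algebra onto $\Fa$, and fix an orthonormal basis of letters. For a basis letter $e$ from $i$, define $d_ew=\sum_{w=veu}\pi v\otimes\pi u$ on basis words. For a letter $f$ from $j$, \eqref{eq:rel} gives
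\[
d_eW(f)=\widehat W(f)d_e+\la e,f\ra\,\Omega\otimes\pi,\qquad \widehat W(f):=W(f)\otimes1+q_{ij}\Theta_j\otimes a(Sf).
\]
On $\Fa\otimes\Fa$ define
\[
K_e(v\otimes u)=\sum\beta(v_{(2)},\Theta_iu_{(1)})\,v_{(1)}\otimes u_{(2)},\qquad
L_e(v\otimes u)=\sum\beta(v_{(2)},\Theta_i\kappa u_{(1)})\,v_{(1)}\otimes u_{(2)} .
\]
These maps are mutually inverse by coassociativity and \eqref{eq:anti}.

Adjoin to $\h^{(i)}$ a new orthogonal letter $\tilde e$, and identify $v\otimes u$ with $v\tilde eu$ in the tensor algebra. Then $\widehat W(f)$ is the action of $W(f)$, and $K_e(v\otimes u)=W(v)(\tilde eu)$ by \eqref{eq:wick}. Therefore $\widehat W(f)K_e=K_e(W(f)\otimes1)$, and so
\[
L_ed_eW(f)=(W(f)\otimes1)L_ed_e+\la e,f\ra\,\Omega\otimes\pi .
\]
Put $\Phi_e(v\otimes u)=W(v)\delta(W(e))u$. We obtain
\begin{equation}\label{eq:D}
D\pi=\sum_e\Phi_eL_ed_e ,
\end{equation}
since both sides vanish on the empty word and satisfy $XW(f)=W(f)X+\delta(W(f))\pi$.

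If $\delta(W(e))=\sum_k\la u_k,\cdot\ra v_k$, then $\Phi_e(v\otimes u)=\sum_k\la u_k,u\ra W_r(v_k)v$. Thus $\Phi_e$ is bounded, and it vanishes when $\deg u$ exceeds some fixed $\ell$. The form $\beta$ has norm at most $C^k$ as a functional on $\F_k\otimes\F_k$. On $\F\otimes\F_n$, only the terms of $L_e$ with $\deg u_{(1)}\ge n-\ell$ survive $\Phi_e$. Lemma \ref{lem:m} and \eqref{eq:decay} therefore give
\[
\|\Phi_eL_e|_{\F\otimes\F_n}\|\le C^{n+1}\rho^{(n-\ell)^2/7}.
\]
Now lift $\eta\in\Fa$ to a tensor $\hat\eta$ by applying the maps $R_n$ repeatedly. The component of $d_e\hat\eta$ in $\F\otimes\F_n$ depends only on the first $n+1$ applications, because $\pi$ undoes the others. Its norm is thus at most $C^{n+1}\|\eta\|$. By \eqref{eq:D}, $\|D\|\le\sum_nC^{n+1}\rho^{(n-\ell)^2/7}<\infty$.
\end{proof}

\subsection*{Two fermionic vertices}
We apply Theorem \ref{thm:dual} to Voiculescu's liberation derivations \cite{Voi}. The use of a derivation vanishing on a diffuse subalgebra follows \cite{Pet,Nel}.

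\begin{prop}\label{prop:ferm}
Let $N=\{1,2\}$ consist of two adjacent finite-dimensional fermionic vertices. If both are Majorana, then $\M$ is diffuse. Otherwise, the algebra $Q$ of sign-invariant elements of $\M^\varphi$ contains a weakly null sequence of unitaries, and $Q'\cap\M=\C$.
\end{prop}
\begin{proof}
Condition (H) holds. By Theorem \ref{thm:JPS}, $\Fa$ is the free product of two exterior algebras. Comparing terms of top degree shows that $\A$ is the algebraic free product $\M_1*\M_2$. For each $Y\in\mathcal R$, Theorem \ref{thm:dual} therefore provides a bounded $D_Y$ with
\[
[D_Y,x]=[Y,x]\quad(x\in\M_1),\qquad D_Y\in\M_2' .
\]

\emph{Step 1.} Choose minimal projections $e\in\M_1$ and $f\in\M_2$ in the centralizer. If $g$ is an eigenprojection of $e+f$, then $g[Y,e]g=g[D_Y,e+f]g=0$ for all $Y\in\mathcal R$. By density this holds for all $Y\in\mathbf B(\F)$, and taking $Y$ of rank one gives $eg\in\C g$. Thus $e$ is scalar on every eigenspace of $e+f$. The same holds for $e+f^\perp$.

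The eigenvalue $1$ shows that one of $e\wedge f^\perp,\ e^\perp\wedge f$ vanishes, and that one of $e\wedge f,\ e^\perp\wedge f^\perp$ vanishes. At a Majorana vertex the sign automorphism exchanges the two minimal projections. So if both vertices are Majorana, all four intersections vanish. Then $e+f$ has no eigenvalue and $\M$ is diffuse.

Otherwise, after possibly exchanging the vertices and replacing $e$ by $e^\perp$, we may assume that $\M_1=M_2(\C)$ and $e\wedge f=e\wedge f^\perp=0$. Then $efe$ has no eigenvalue on $e\F$. Indeed, $0$ and $1$ are excluded, and an eigenvalue in $(0,1)$ would produce an eigenvector of $e+f$ which is not one of $e$. Put $s=2f-1$. The element $(ese)^2\in eQe$ has no eigenvalue on $e\F$, so the algebra it generates contains weakly null unitaries $u_n$ of $eQe$. Let $v\in\M_1$ be a matrix unit with $vv^*=e$ and $v^*v=e^\perp$. Then $u_n+v^*u_nv$ are weakly null unitaries in $Q$.

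\emph{Step 2.} Let $z=z^*\in(eQe)'\cap e\M e$ and $Y\in e\mathcal Re$. Then $D=D_Y$ commutes with $e$ and $s$, hence with $u_n$. For $\eta,\eta'\in e\Fa$ consider the functionals $\omega_n(y)=\la u_n\eta',[D,y]u_n\eta\ra$ on $e\M e$. Since $u_n\in\M^\varphi$, we have $\|yu_n\eta\|\le\|W_r(\eta)\|\|y\Omega\|$. Hence
\[
|\omega_n(y)|\le C(\|y\Omega\|+\|y^*\Omega\|)
\]
uniformly in $n$. For $y\in e\A e$ the commutator has finite rank, so $\omega_n(y)\to0$. It follows that $\omega_n(z)\to0$. But $\omega_n(z)=\la\eta',[D,z]\eta\ra$ for all $n$, so $[D,z]=0$.

The self-adjoint element $x=vsesv^*\in eQe$ is not in $\C e$, since it has a non-zero component of length five in $\M_1*\M_2$. From $[D,v]=Yv$ and $[D,v^*]=-v^*Y$ we get $[D,x]=[Y,x]$. Thus $[z,[Y,x]]=0$ for all $Y\in e\mathcal Re$, and by density for all $Y\in\mathbf B(e\F)$. This means that $(z\otimes1-1\otimes z)(x\otimes1-1\otimes x)=0$. Any two points of the joint spectrum of $(z,x)$ therefore share a coordinate. As $x\notin\C e$, we conclude that $z\in\C e$.

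Conjugation by $v^*$ carries $eQe$ onto $e^\perp Qe^\perp$, so $Q'\cap\M\subseteq\C e+\C e^\perp$. Finally, $e$ does not commute with $ses\in Q$.
\end{proof}

\subsection*{A bosonic vertex and its neighbour}
We now drop (H). Let $i$ be a finite-dimensional bosonic vertex and $j$ a finite-dimensional neighbour. Put $q=q_{ij}$, and fix a unit eigenvector $f\in\h^{(j)}$ of $\Delta$. Let $\F^{[k]}$ be the closed span of the words with exactly $k$ letters from $j$.

Enlarge $\h^{(j)}$ by an orthogonal copy of itself, whose letters carry a tilde. On words with exactly one such letter, let $\Pi$ erase the tilde. The map $\Pi$ intertwines the operators $P^{(n)}$, so it is bounded when the number of letters from $j$ is fixed. It commutes with $\M_i$ and $J$. For a finite sum $y=\sum\alpha_tW(f)\alpha_t'$ with $\alpha_t,\alpha_t'\in\M_i$, define on $\F$
\[
V(y)=\sum\alpha_ta^*(\tilde f)\alpha_t' ,
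\]
and define $V(y^*)$ in the same way, with $Sf$ in place of $f$. Normal ordering with \eqref{eq:rel} gives, for $\xi\in\hr^{(i)}$,
\begin{equation}\label{eq:V}
y=\Pi V(y)+(\Pi V(y^*))^*,\qquad a(\tilde f)e^{\ii s(\xi)}a^*(\tilde f)|_\F=e^{-(1-q^2)\|\xi\|^2/2}e^{\ii qs(\xi)} .
\end{equation}
In particular $V(y)^*V(y')\in\M_i$. Products of unbounded operators below are taken on the smooth vectors of the number operator. This domain is preserved by the matrix units of \eqref{eq:typeI}, which are integrals of the $e^{\ii s(\xi)}$ against Schwartz functions.

\begin{lem}\label{lem:yn}
Let $i$ be two-dimensional and $p\in\M_i$ a diagonal matrix unit. There are $\mu>0$ and linear combinations $y_n$ of operators $p\alpha W(f)\alpha'p$, with $\alpha,\alpha'$ matrix units, such that the vectors $\zeta_n=y_n\Omega$ are orthonormal and $\Delta\zeta_n=\mu\zeta_n$. Moreover,
\begin{equation}\label{eq:orth}
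V(y_n)^*V(y_l)=\mu^{-1}V(y_n^*)^*V(y_l^*)=\delta_{nl}\,p/\varphi(p).
\end{equation}
\end{lem}
\begin{proof}
Let $\mathcal H$ be the closed span of the words $vfv'$, where $v,v'$ have letters from $i$. This is the $\M_i$-bimodule generated by $f$, and $\Theta_i=q$ on it. By \eqref{eq:rel}, $\mathcal H$ is a symmetric Fock space over $\h^{(i)}\otimes\C^2$ with vacuum $f$. The left and right creation operators correspond to two unit vectors of $\C^2$ with inner product $q$.

Take a unit vector $e\in\h^{(i)}$ with $\Delta e=\lambda_ie$. On the span of $a^*(e),a_r^*(e),a(Je),a_r(Je)$, the scalar Hermitian form $[X^*,Y]$ has signature $(2,2)$. The elements $W(e)$ and $W_r(e)$ are orthogonal for this form, with squares $1-\lambda_i>0$ and $1-\lambda_i^{-1}<0$. Their orthogonal complement thus contains some $X\ne0$ with $[X^*,X]=0$.

The real and imaginary parts of $X$ are commuting Segal fields on $\mathcal H$. They are linearly independent, because $\Delta^{\ii t}X\Delta^{-\ii t}=\lambda_i^{\ii t}X$. Hence $|X|$ has no eigenvalues. It commutes with $\Delta$ and, by the Weyl relations, with $\M_i$ and $J\M_iJ$. Every non-zero eigenspace of $\Delta$ in $pJpJ\mathcal H$ is therefore infinite-dimensional.

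The space $pJpJ\mathcal H$ is non-zero and is spanned by the eigenvectors $p\alpha W(f)\alpha'p\Omega$, so Gram--Schmidt yields the $y_n$. The operators in \eqref{eq:orth} lie in $p\M_ip=\C p$. They are identified by evaluating at $\Omega$, using $y_n^*\Omega=\mu^{1/2}J\zeta_n$.
\end{proof}

\begin{prop}\label{prop:bos}
In the setting of Lemma \ref{lem:yn}, let $z,z'\in\M^\varphi$ satisfy $z'\zeta_n=Jz^*J\zeta_n$ for all $n$. Then $pz$ avoids $j$.
\end{prop}
\begin{proof}
Put $V_n=V(y_n)$ and $V_n'=\mu^{-1/2}JV(y_n^*)J$. Write $y_n=c_n+d_n$ as in \eqref{eq:V}, with $c_n=\Pi V_n$. Similarly $y_n'=\mu^{-1/2}Jy_n^*J=c_n'+d_n'$, with $c_n'=\Pi V_n'$ and $y_n'\Omega=\zeta_n$. By \eqref{eq:orth}, on each $\F^{[k]}$ these operators are uniformly bounded, and $c_n^*,d_n,c_n'^*,d_n'$ tend strongly to zero.

Let $\xi_k,\xi_k'$ be the components of $z\Omega,z'\Omega$ in $\F^{[k]}$, and fix $k\ge1$. The hypothesis reads $y_n'z'\Omega=y_nz\Omega$. Its component in $\F^{[k+1]}$ gives
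\begin{equation}\label{eq:cc}
\|c_n\xi_k-c_n'\xi_k'\|\to0 .
\end{equation}
Now $\M_i$ commutes with $a_r^*(f)$, and $J\M_iJ$ commutes with $a(f)$. Also $[a(f),a_r^*(f)]=\Theta_j=a(\tilde f)a_r^*(\tilde f)$ on $\F$. Hence $c_n^*c_n'-c_n'c_n^*=V_n^*V_n'$, and
\[
\la c_n\xi_k,c_n'\xi_k'\ra=\la V_n\xi_k,V_n'\xi_k'\ra+o(1).
\]

We claim that this tends to zero. By uniform boundedness we may replace $\xi_k,\xi_k'$ by words $w,w'\in\F^{[k]}$. The vectors $\tilde\zeta_n=V_n\Omega=V_n'\Omega$ are orthonormal in the copy $\tilde{\mathcal H}$ of $\mathcal H$, and
\[
\la V_nw,V_n'w'\ra=\la\tilde\zeta_n,W_r(w)^*W(w')\tilde\zeta_n\ra .
\]
Expand both Wick operators by \eqref{eq:wick}. On $\tilde{\mathcal H}$, the letters of $w'$ from $j$ must act as creation operators. Move the right annihilation operators past the left creation operators using \eqref{eq:rel}. A term in which no factor $\Theta_j$ arises retains a letter from $j$ without tilde, so its compression to $\tilde{\mathcal H}$ is zero. Each other term has norm $O(d^{C}|q|^{d/2})$ on the finite-dimensional part of $\tilde{\mathcal H}$ of large degree $d$. The compression is therefore compact, which proves the claim.

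Together with \eqref{eq:cc}, the claim gives $c_n\xi_k\to0$, and so $y_n\xi_k\to0$. On the other hand, $y_n^*\zeta_n=p\Omega/\varphi(p)+d_n^*\zeta_n$ tends weakly to $p\Omega/\varphi(p)$. For words $w,w'$ this implies
\[
\la y_nw,y_nw'\ra=\la W_r(w')^*w,y_n^*\zeta_n\ra\to\la w,pw'\ra/\varphi(p).
\]
Hence $\|y_n\xi_k\|^2\to\|p\xi_k\|^2/\varphi(p)$, and $p\xi_k=0$.
\end{proof}

The next lemma is needed only for non-injectivity. Let $\K$ be the closed span of the vectors $v\tilde f\eta$, where $v$ has letters from $i$ and $\eta\in\Fa$. It contains the range of every $V(y)$.

\begin{lem}\label{lem:Pi}
If $q_{jj}<1$, then $\Pi$ is bounded on $\K$.
\end{lem}
\begin{proof}
Let $\Pi_k$ be the restriction of $\Pi$ to the part of $\K$ with $\eta\in\F^{[k]}$; note that $\Pi_0$ is isometric. Take two new copies $f_1=\tilde f$ and $f_2$ of $f$, and let $\sigma$ be the unitary exchanging them. Let $\nabla$ be the derivation for concatenation which sends a letter $g$ to $\la f,g\ra f_2$. For $\omega=\sum v_tf_1\eta_t$ with $\eta_t\in\F^{[k]}$ we have
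\[
\|\Pi\omega\|^2=\|\omega\|^2+\la\nabla\omega,\sigma\nabla\omega\ra,\qquad\nabla\omega=\sum v_tf_1\nabla\eta_t ,
\]
because $\Pi^*\Pi$ either keeps the tilde in place or moves it to another letter.

By \eqref{eq:rel}, $a(v'f_2)a^*(vf_1)$ is a combination of operators $a^*(uf_1)a(u'f_2)$, with $u,u'$ having letters from $i$. In the last inner product we may therefore replace $\nabla\eta_t$ by its projection $\sigma\Pi_{k-1}^*\eta_t$ onto $\sigma\K$. This replaces $\nabla\omega$ by a vector $\omega'$ in the closed span of the words $vf_1v'f_2\eta$. Since $\Pi_{k-1}^*$ intertwines the left creation and annihilation operators of $i$, we have $\|\omega'\|\le\|\Pi_{k-1}\|\|\omega\|$.

As a representation of these operators, $\F$ is a multiple of $\F(\{i\})$. To bound $\la\omega',\sigma\omega'\ra$ it thus suffices to consider words $vf_1v'f_2v''$, where $v,v',v''$ have letters from $i$. By \eqref{eq:ip}, they span a symmetric Fock space over $\h^{(i)}\otimes\C^3$, with Gram matrix $B$ on $\C^3$. The form $\la\cdot,\sigma\cdot\ra$ is $q_{jj}$ times the second quantization of the form $B'$, where
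\[
B=\begin{pmatrix}1&q&q^2\\q&1&q\\q^2&q&1\end{pmatrix},\qquad B'=\begin{pmatrix}1&q&q^2\\q&q^2&q\\q^2&q&1\end{pmatrix}.
\]
The eigenvalues of $B^{-1}B'$ are $1,1,-q^2$, so its second quantization has spectrum in $[-q^2,1]$. Hence $\|\Pi_k\|^2\le1+\theta\|\Pi_{k-1}\|^2$ with $\theta=\max(q_{jj},q^2)<1$.
\end{proof}

\section{Factoriality, type and non-injectivity}\label{sec:main}

We return to arbitrary data and use standard facts about the core $\widetilde\M=\M\rtimes_{\sigma^\varphi}\mathbb R$ \cite{Tak}. Let $h^{\ii t}$ be its canonical unitaries. Their relative commutant is $\M^\varphi\bar\otimes L^\infty(\Rp)$. The flow of weights is the action of $\Rp$ on the center $Z(\widetilde\M)$ by dilation of the variable $r\in\Rp$, and its fixed point algebra is $Z(\M)$.

The elements that are norm continuous for this action form a weakly dense subalgebra $\mathcal Z\subseteq Z(\widetilde\M)$. They are bounded uniformly continuous functions $z$ from the group $\Rp$ to $\M^\varphi$. In the standard representation on $L^2(\Rp,\F)$, the operator $h$ acts on the left as $r\Delta$ and on the right as $r$. Centrality therefore gives
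\begin{equation}\label{eq:core}
z(r\Delta)=Jz(r)^*J,\qquad z(r)\in Z(\M^\varphi)\qquad(z\in\mathcal Z,\ r>0).
\end{equation}

\subsection*{Localization of the center}
The following lemma extends a tracial lemma of \cite{YH}. The vectors used in its proof are analogues of the primary states of \cite{LS}.

\begin{lem}\label{lem:mix}
Let $I$ be a finite-dimensional vertex, or a pair of adjacent finite-dimensional fermionic vertices. Suppose $z\in\M$ commutes with a weakly null sequence of unitaries $u_n\in\M_I^\varphi$. Then $z$ avoids every vertex outside $I$ which is adjacent to $I$.
\end{lem}
\begin{proof}
Let $\mathcal L$ be the closed span of the words containing a letter from such a vertex. It is an $\M_I$-bimodule. Call $\zeta\in\mathcal L$ primitive if it has a fixed number of letters from each vertex and is killed by $a(f)$ and $a_r(f)$ for all letters $f$ from $I$. By induction on the degree, the vectors $v\zeta v'$, with $\zeta$ primitive and $v,v'$ words over $I$, are total in $\mathcal L$. The vector $W(v)W_r(v')\zeta$ equals $v\zeta v'$ plus shorter vectors of the same form. So primitive vectors generate $\mathcal L$ as a bimodule.

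For primitive $\zeta$ and $\zeta'$, the maps $v\mapsto v\zeta$ and $v\mapsto\zeta'v$ intertwine the left and the right action respectively. Write $\Theta_i\zeta'=t_i\zeta'$. Applying $a(v)$ to $\zeta'v'$ gives $\la v\zeta,\zeta'v'\ra=\la\zeta,\zeta'\ra\la v,\Theta(t)v'\ra$. Hence, for $x,y\in\M_I$ and $x',y'\in J\M_IJ$,
\[
\la u_nxx'\zeta,Ju_n^*Jyy'\zeta'\ra=\la\zeta,\zeta'\ra\,\la y^*u_nx\Omega,\Theta(t)x'^*Ju_n^*Jy'\Omega\ra .
\]
Since $\zeta'\in\mathcal L$, we have $|t_i|<1$ for some $i\in I$. A non-zero word of length $d$ over $I$ has at least $\lfloor d/3\rfloor$ letters from $i$, so $\Theta(t)$ is compact on $\F(I)$. The right side thus tends to zero. Therefore $\la u_n\eta,Ju_n^*J\eta\ra\to0$ for every $\eta\in\mathcal L$. For the component $\eta$ of $z\Omega$ in $\mathcal L$, this quantity equals $\|\eta\|^2$.
\end{proof}

\begin{prop}\label{prop:loc}
Let $j$ belong to a component which is not of kind \textup{(E1)--(E4)}. Then every $z\in\mathcal Z$ has all its values avoiding $j$, and
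\begin{equation}\label{eq:prop}
z(\mu r)\Omega=\Theta_jz(r)\Omega\qquad(\mu\in\Sigma_j,\ r>0).
\end{equation}
\end{prop}
\begin{proof}
Suppose first that all values of $z$ avoid a vertex $j$. Take unit letters $f_n$ from $j$ whose $\Delta$-spectral supports shrink to $\mu\in\Sigma_j$. Put $\xi=z(r)\Omega$ and $\xi'=z(\mu r)\Omega$. By \eqref{eq:core} and \eqref{eq:rel},
\[
0=\lim_n\|z(\mu r)f_n-Jz(r)^*Jf_n\|^2=\lim_n\|\xi'f_n-f_n\xi\|^2=\|\xi\|^2+\|\xi'\|^2-2\operatorname{Re}\la\xi,\Theta_j\xi'\ra .
\]
As $\Theta_j$ is a self-adjoint contraction, $\xi'=\Theta_j\xi$ and $\xi=\Theta_j\xi'$. This is \eqref{eq:prop}. Moreover, $\Theta_j^2\xi=\xi$ shows that $z(r)$ avoids every neighbour of $j$.

It remains to find one avoided vertex in the component. In each case below we assume that the earlier ones do not occur.
\begin{enumerate}
\item There is a weakly mixing vertex. It is avoided, because $z(r)\Omega$ is $\Delta$-invariant and a tensor product with a weakly mixing representation has no invariant vectors.
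\item There is a one-dimensional vertex with $q_{ii}>-1$. It has a neighbour, which is avoided by Lemma \ref{lem:mix}.
\item There is a two-dimensional bosonic vertex. It has a neighbour. By \eqref{eq:core}, Proposition \ref{prop:bos} applies to $z(r)$ and $z(\mu r)$. Summing over $p$ shows that the neighbour is avoided.
\item There is a two-dimensional vertex $i$ with $|q_{ii}|<1$. Put $I=\{i\}$ and $Q=\M_i^\varphi$. By \cite{KSW} and \cite[Theorem A]{Nel}, $Q$ is a $\mathrm{II}_1$ factor with $Q'\cap\M_I=\C$. Its elements are sign-invariant, since the sign automorphism of $\M_i$ is modular. By Lemma \ref{lem:mix}, $z(r)\Omega\in\F(I\cup I')$, where $I'$ is the set of vertices outside $I$ not adjacent to $I$. The $Q$-central vectors of $\F(I)$ are the multiples of $\Omega$. Hence \eqref{eq:tensor} gives $z(r)\Omega\in\F(I')$.
\item There is a two-dimensional fermionic vertex. Let $I$ consist of it and a neighbour, which is now fermionic too. Argue as in (4), with $Q$ from Proposition \ref{prop:ferm}.
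\item All vertices are Majorana. There are at least three, so some adjacent pair $I$ has a further neighbour. That neighbour is avoided by Proposition \ref{prop:ferm} and Lemma \ref{lem:mix}.\qedhere
\end{enumerate}
\end{proof}

\subsection*{Factoriality and type}
The diagonals of the algebras \eqref{eq:typeI}, for $j\in N_4$, generate $L^\infty(X,\nu)\subseteq\M^\varphi$. Here $X=\prod_{j\in N_4}X_j$, and $\nu$ is the product of the probability measures $\nu_j(k)\propto\lambda_j^k$. Write $x+\delta_j$ for $x$ with its $j$-th coordinate raised by one. For finite $F\subseteq N_3$ put $s_F=\prod_{i\in F}s_i$, in a fixed order.

\begin{tw}\label{thm:flow}
Suppose there is no component of kind \textup{(E1)} or \textup{(E2)}. Then $Z(\widetilde\M)$ is the weakly closed span of the elements $s_Fv$, where $F\subseteq N_3$ is finite and $v\in L^\infty(X\times\Rp)$ satisfies, almost everywhere,
\begin{align}
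v(x,\mu r)&=\chi_F(j)\,v(x,r)&&(j\notin N_4,\ \mu\in\Sigma_j),\label{eq:f1}\\
v(x+\delta_j,\lambda_jr)&=\chi_F(j)\,v(x,r)&&(j\in N_4,\ x_j+1\in X_j).\label{eq:f2}
\end{align}
The flow of weights acts by dilation of $r$.
\end{tw}
\begin{proof}
By Proposition \ref{prop:loc}, each $z\in\mathcal Z$ takes values in $\M_{N_3\cup N_4}$. Its values commute with $L^\infty(X)$. By \eqref{eq:tensor} and \eqref{eq:typeI}, $z(r)\Omega$ therefore lies in the closed span of the spaces $s_FL^\infty(X)\Omega$. The compact group $\{\pm1\}^{N_3}$ of sign automorphisms acts on the center of the core. Hence $z$ lies in the weakly closed span of its spectral components, which belong to $\mathcal Z$ and have the form $s_Fv$.

Any element $s_Fv$ commutes with $h$, so we must decide when it commutes with each $\M_j$. If $y\in\M_j$ is an odd eigenoperator with eigenvalue $\mu$, then
\[
s_Fy=\chi_F(j)\,ys_F,\qquad g(h)y=y\,g(\mu h)\quad(g\in L^\infty(\Rp)).
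\]
For $j\in N_4$, taking $y=e_{k+1,k}$ gives exactly \eqref{eq:f2}. For $j\notin N_4$, the algebra $\M_j$ commutes with $L^\infty(X)$. If such a $j$ is finite-dimensional, $\M_j$ is generated by the $W(f)$ with $f$ an eigenvector, and their polar decompositions give exactly \eqref{eq:f1}.

If $j$ is weakly mixing, \eqref{eq:f1} is necessary by \eqref{eq:prop}. Conversely, $\Sigma_j$ has no isolated points, so the ratios of its elements generate a dense subgroup of $\Rp$. Thus \eqref{eq:f1} forces a non-zero $v$ to be independent of $r$ and forces $\chi_F(j)=1$. Then $s_Fv$ commutes with $\M_j$.
\end{proof}

\begin{tw}\label{thm:factor}
$\M$ is a factor if and only if there is no component of kind \textup{(E1)} or \textup{(E2)}, and no non-empty finite $F\subseteq N_3$ has $\partial F\subseteq N_4$ and $\sum_{j\in\partial F}\lambda_j<\infty$.
\end{tw}
\begin{proof}
A component of kind (E1) gives the central element $\cos s(\xi)$, and one of kind (E2) gives $(s_is_j)^2+(s_js_i)^2$. Both are non-scalar, so assume that there is no such component.

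By Theorem \ref{thm:flow}, $Z(\M)$ is spanned by those $s_Fv$ with $v$ independent of $r$. For $v\ne0$, equation \eqref{eq:f1} says that $\partial F\subseteq N_4$. By \eqref{eq:f2}, the conditional expectation of $v$ onto a finite set $I$ of coordinates is $c_I\prod_{j\in I\cap\partial F}(-1)^{x_j}$, with $|c_I|\le\|v\|$. For $I\subseteq I'$ we have
\[
c_I=c_{I'}\prod_{j\in(I'\setminus I)\cap\partial F}\frac{1-\lambda_j}{1+\lambda_j},
\]
since this fraction is the mean of $(-1)^{x_j}$ for both kinds of vertex. If $F=\emptyset$, then $v$ is constant. If $\sum_{j\in\partial F}\lambda_j=\infty$, all $c_I$ vanish and $v=0$. If the sum is finite, then almost surely $x_j=0$ for all but finitely many $j\in\partial F$, by the Borel--Cantelli lemma. In that case $v=\prod_{j\in\partial F}(-1)^{x_j}$ is a non-zero solution.
\end{proof}

The following corollary applies in particular whenever $\dim\hr<\infty$.

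\begin{cor}\label{cor:type}
Suppose $\M$ is a factor and $\sum_{j\in N_4}\lambda_j<\infty$. Let $G_0$ be the closed group generated by the $\Sigma_j$ with $j\notin N_4$.
\begin{enumerate}
\item If $G_0=\{1\}$, then $\M$ is semifinite. If $G_0=\Rp$, it is of type $\mathrm{III}_1$.
\item If $G_0=\lambda^{\mathbb Z}$ with $0<\lambda<1$, then $\M$ is of type $\mathrm{III}_\lambda$ or $\mathrm{III}_{\lambda^2}$. The latter occurs exactly when some finite $F\subseteq N_3$ satisfies $\chi_F(j)=(-1)^k$ for all $j\notin N_4$ and $\lambda^k\in\Sigma_j$.
\end{enumerate}
\end{cor}
\begin{proof}
The measure $\nu$ is carried by the finitely supported sequences. So \eqref{eq:f2} merely expresses $v$ in terms of $v_0=v(0,\cdot)$, which is subject to \eqref{eq:f1} alone. If $G_0=\{1\}$, factoriality leaves only $F=\emptyset$, and the flow is translation on $\Rp$. If $G_0=\Rp$, then $v_0$ is invariant under all squares, hence constant, and the flow is trivial.

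If $G_0=\lambda^{\mathbb Z}$, a non-zero solution satisfies $v_0(\lambda r)=\pm v_0(r)$. The plus sign means $\partial F\subseteq N_4$, so $F=\emptyset$ by Theorem \ref{thm:factor}. The minus sign occurs exactly for the sets $F$ in the statement. The kernel of the flow is $\lambda^{2\mathbb Z}$ if such a set exists, and $\lambda^{\mathbb Z}$ otherwise.
\end{proof}

Part (2) of Theorem \ref{thm:main} follows by taking $N_3=N_4=\emptyset$. If $G=\{1\}$ there, then $\varphi$ is a trace, and $\M$ is infinite-dimensional because the graph has an edge.

\begin{rem}\label{rem:ex}
Let $N=\{1,2\}$, where $1$ is two-dimensional with $|q_{11}|<1$ and $2$ is Majorana. Then $\M$ is a factor of type $\mathrm{III}_{\lambda_1}$ for $|q_{12}|<1$. It is a factor of type $\mathrm{III}_{\lambda_1^2}$ for $q_{12}=-1$, and it is not a factor for $q_{12}=1$.
\end{rem}

\subsection*{Non-injectivity}
We first reduce to finite dimension. For a weakly mixing vertex $i$ the set $\Sigma_i$ is uncountable, so we can fix a two-sided accumulation point $\lambda_i<1$ of it. For finite $I\subseteq N$, let $\M_I^\circ$ be the algebra obtained from $\M_I$ by replacing each weakly mixing vertex by a two-dimensional one with parameter $\lambda_i$.

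\begin{lem}\label{lem:test}
If $\M$ is injective, then all $y_1,\dots,y_d\in\M_I^\circ$ satisfy
\begin{equation}\label{eq:test}
\sum_t\la y_t\Omega,\Delta^{1/2}y_t\Omega\ra\le\Big\|\sum_ty_t\otimes\overline{y_t}\Big\|_{\min}.
\end{equation}
\end{lem}
\begin{proof}
An injective algebra is semidiscrete, so the product map on $\M\odot\M'$ is contractive for the minimal norm \cite{BO}. Since $\la\Omega,yJyJ\Omega\ra=\la y\Omega,\Delta^{1/2}y\Omega\ra$, inequality \eqref{eq:test} holds in $\M$.

For each weakly mixing $i\in I$, choose unit letters $e_n$ with $\|Se_n\|^2=\lambda_i$ and spectral supports shrinking to $\lambda_i$. For large $n$ we have $e_n\perp Se_n$, and the span of these two vectors, with the involution $S$, is a copy of the two-dimensional vertex. We obtain state-preserving embeddings $\pi_n:\M^\circ_I\to\M$. The associated isometries of Fock spaces asymptotically intertwine the groups $\Delta^{\ii t}$, first on words and hence strongly. So the spectral measure of $\Delta$ at $\pi_n(y)\Omega$ converges weakly to the one at $y\Omega$. The $\pi_n$ preserve minimal norms, and \eqref{eq:test} passes to the limit by lower semicontinuity.
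\end{proof}

\begin{tw}\label{thm:noninj}
If all components are elementary, then $\M$ is injective. If some non-elementary component contains a non-bosonic vertex, then $\M$ is not injective.
\end{tw}
\begin{proof}
The algebra of an elementary component is of type I, or is generated by a representation of a nuclear CAR or Weyl algebra. So it is injective. Let $I$ be a finite union of such components. By \eqref{eq:tensor}, the fixed point algebra of $\M_I$ under the finite group of sign automorphisms is the tensor product of the fixed point algebras of the components. It is injective and has finite index, so $\M_I$ is injective. Taking the increasing union proves the first claim.

For the second claim we violate \eqref{eq:test} for a suitable subset $I$ of the given component. All computations take place in $\M_I^\circ$.

\emph{Case 1: the component contains a bosonic vertex.} There are then adjacent vertices $i,j$ with $q_{ii}=1$ and $q_{jj}<1$. Take $I=\{i,j\}$. If $i$ is two-dimensional, take the $y_n$ of Lemma \ref{lem:yn}. If it is one-dimensional with generator $s$, take $y_n=e^{\ii ns}W(f)e^{-\ii ns}$, where $f$ is a unit eigenvector from $j$. In both cases the $y_n\Omega$ are unit eigenvectors of $\Delta$ with a common eigenvalue $\mu$.

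The rows $(V(y_n))_n$ and $(V(y_n^*))_n$ are bounded. In the first case this follows from \eqref{eq:orth}, and in the second from the Gaussian decay in \eqref{eq:V} and the Schur test. By Lemma \ref{lem:Pi}, applied to $f$ and $Jf$, we have $y_n=c_n+d_n$ with $\sum c_nc_n^*$ and $\sum d_n^*d_n$ bounded. The Cauchy--Schwarz inequality gives $\|\sum_{n\le d}y_n\otimes\overline{y_n}\|\le C\sqrt d$. The left side of \eqref{eq:test} is $\mu^{1/2}d$, so \eqref{eq:test} fails for large $d$.

\emph{Case 2: the component has no bosonic vertex.} Fix a basis of eigenvectors, denoted $e$ or $e,Je$ at $i$, and $f$ or $f,Jf$ at $j$. Choose $I$ and words $\alpha,\alpha',v$ by the first applicable rule.
\begin{itemize}
\item[(a)] Some vertex $i$ has dimension at least two and $|q_{ii}|<1$. Take $I=\{i\}$, $(\alpha,\alpha')=(e,Je)$, and $v$ empty.
\item[(b)] Some vertex $i$ is not Majorana. Take $I=\{i,j\}$ with $j$ a neighbour of $i$. Let $(\alpha,\alpha')$ be $(e,ee)$ or $(e,Je)$ according to the dimension of $i$, and let $v$ be $f$ or $f\,Jf$ according to that of $j$.
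\item[(c)] There are three Majorana vertices $I=\{i,j,i'\}$, with $j$ adjacent to $i$ and $i'$. Let $\alpha,v,\alpha'$ be their respective letters.
\end{itemize}
Condition (H) holds in each case.

Consider the $2^l$ concatenations of $l$ blocks, each equal to $\alpha v\alpha'v$ or $\alpha'v\alpha v$. They are $\Delta$-invariant and have a common length $n\le7l$. The only relation of Theorem \ref{thm:JPS} which applies to them is the exchange of $f$ and $Jf$ inside a copy of $v$. Call the words so obtained from one concatenation its class. The functional equal to the sign of the exchanges on one class, and to zero on all other basis words, is then well defined on $\F_n$.

There is a constant $\Lambda$, independent of $l$, which bounds the $\Delta$-eigenvalue of every final segment of a word in these classes. Let $\mathcal E$ be the space of $\Delta$-invariant vectors of $\F_n$ orthogonal to every basis word with a final segment of eigenvalue greater than $\Lambda$. The functionals above are linearly independent and are represented by vectors of $\mathcal E$. Hence $d:=\dim\mathcal E\ge2^l$.

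For $w\in\mathcal E$, the second leg of $m^*w$ lies in the spectral subspace $\{\Delta\le\Lambda\}$, on which $\|S\|\le\Lambda^{1/2}$. Define
\[
X_k(w):\F_k\to\F_{n-k},\qquad X_k(w)u=\sum\beta(w_{(2)},u)\,w_{(1)} .
\]
By Lemma \ref{lem:m}, $\|X_k(w)\|_{\mathrm{HS}}\le C\|w\|$. By \eqref{eq:wick}, $W(w)=\sum_{k=0}^nm(X_k(w)\otimes1)m^*$. Let $(w_t)$ be an orthonormal basis of $\mathcal E$. The vector $\sum_tw_t\otimes\overline{w_t}$ has norm $\sqrt d$, so Lemma \ref{lem:m} gives
\[
\Big\|\sum_tW(w_t)\otimes\overline{W(w_t)}\Big\|\le C\sum_{k,k'=0}^n\Big\|\sum_tX_k(w_t)\otimes\overline{X_{k'}(w_t)}\Big\|_{\mathrm{HS}}\le C(n+1)^2\sqrt d .
\]
The left side of \eqref{eq:test} equals $d$. Injectivity would thus force $2^{l/2}\le C(7l+1)^2$ for all $l$, which is false.
\end{proof}

\begin{rem}
Case 1 relies on $q_{jj}<1$ through Lemma \ref{lem:Pi}. We expect that two adjacent bosonic vertices also generate a non-injective algebra, but we have not proved it. This is the only statement missing for the equivalence in Theorem \ref{thm:main}(3) to hold for all matrices.
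\end{rem}

\end{document}
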